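\documentclass[10pt]{article}
\usepackage[total={6.8in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{rem}[lemma]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\Pc}{\mathcal P}
\newcommand{\hb}{\bar h}
\newcommand{\w}[1]{\langle #1\rangle}

\title{Sharp threshold for the Yaglom law and onset of multiple mergers\\ in a branching particle system under negative selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study critical branching Brownian motion with drift on $[0,L)$, with reflection at $0$ and killing at $L$, as $L\to\infty$. Boenkost and Tourniaire proved a Yaglom law and convergence to a binary genealogy at times exponentially large in $L$. We show that these conclusions hold as soon as $t\gg L^3\log L$, and that this condition is sharp. The survival probability has a cutoff at time $\pi^{-2}L^3(\log(2L)-2)$, with a window of order $L^3$ and an explicit profile. At times of order $L^3\log L$ the Yaglom limit has an atom at zero, whose mass we compute. Started from its stable configuration, the system converges to Feller's diffusion on every time scale much longer than $L^3$. On the scale $L^3$ the limit is a continuous-state branching process that interpolates between those of Feller and Neveu, and the genealogy has multiple mergers.
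\end{abstract}

\section{Introduction}

A population that keeps purging deleterious mutations is often described as a neutral population of smaller, \emph{effective}, size \cite{CMC}. Boenkost and Tourniaire \cite{BT} justified this description for a branching Brownian motion (BBM) in which fitness is bounded above. In their regime, a population of size $N$ has effective size $N^{1-c}$ with $c\in(0,1)$, and its lineages merge in pairs. Without an upper bound on fitness, the same dynamics produce multiple mergers on the time scale $\log(N)^3$ \cite{BBS13}.

In this paper we determine where the neutral description of the model of \cite{BT} stops being valid, and what replaces it at that point. Section~\ref{sec:model} recalls the model and introduces the limiting branching mechanism. The results are stated in Section~\ref{sec:results} and translated in terms of $N$ in Section~\ref{sec:bio}.

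\subsection{The model}\label{sec:model}

For $\beta\in(0,1)$, set $\gamma=\sqrt{1-\beta^2}$ and $L=(\pi-\arcsin\gamma)/\gamma$. Particles move as independent Brownian motions with drift $\beta$, are reflected at $0$, die at $L$, and split in two at rate $1/2$. This value of $L$ is the one used in \cite{BT}, and it makes the process critical. We write $\mathcal N_t$ for the population at time $t$, $x_i(t)$ for the position of $i\in\mathcal N_t$, and $Z(t)=|\mathcal N_t|$. The genealogical distance $d_t(i,j)$ is the time back to the most recent common ancestor of $i$ and $j$, and equals $t$ if there is none. Under $\P_x$ there is one initial particle, at $x$.

All limits are taken as $L\to\infty$, that is, $\beta\to1$. Dependence on $L$ is usually left implicit.

\paragraph{Perron--Frobenius eigenfunctions.} Define
\[
\tau=\frac{L+\beta}{\gamma^2}=\frac{L^3}{\pi^2}+O(L^2),\qquad K=\frac{2e^{\beta L}}{\tau},\qquad t_*=\tau\,(\log(2L)-2),
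\]
and, for $x\in[0,L]$,
\[
\varphi(x)=\frac{\sin(\gamma(L-x))}{\gamma},\qquad \hb(x)=e^{-\beta x}\varphi(x),\qquad h(x)=K\hb(x),\qquad \tilde h(x)=e^{-\beta(L-x)}\varphi(x).
\]
Note that $\varphi(0)=1$ and $\varphi'(0)=\beta$. The functions $h$ and $\tilde h$ are the reproductive value and the stable configuration of \cite{BT}. They are right and left invariant functions of the mean semigroup. Both $\tilde h$ and $\Pi:=h\tilde h=2\varphi^2/\tau$ are probability densities. Since $\varphi(x)\le 1+x$, $\varphi(x)\to1+x$ and $\int_0^\infty(1+x)^3e^{-x}dx=16$, the reproductive variance satisfies
\begin{equation}\label{eq:Sigma}
\Sigma^2:=\int_0^Lh^2\tilde h\,dx\sim\frac{32K}{\tau}.
\end{equation}

\paragraph{The branching mechanism.} Our limits are expressed through the stationary FKPP equation
\begin{equation}\label{eq:w}
w''+2w'+w(1-w)=0\ \text{ on }[0,\infty),\qquad w'(0)=0.
\end{equation}

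\begin{proposition}\label{prop:psi}
For each $\lambda>0$, equation \eqref{eq:w} has a unique $(0,1)$-valued solution $w_\lambda$ such that $w_\lambda(x)\sim\lambda xe^{-x}$ as $x\to\infty$. Set
\[
u_\lambda(x)=\frac{e^xw_\lambda(x)}{1+x},\qquad \psi(\lambda)=\int_0^\infty(1+x)e^xw_\lambda(x)^2dx .
\]
\begin{itemize}
\item[(i)] We have $0\le u_\lambda'(x)\le16\lambda^2/(1+x)^2$ and $0\le\lambda-u_\lambda(x)\le16\lambda^2/(1+x)$. If $\lambda\le\lambda'$, then $0\le u_{\lambda'}-u_\lambda\le\lambda'-\lambda$. For each $B$ there is $c_B>0$ such that $u_\lambda\ge c_B\lambda$ for $\lambda\le B$. As $\lambda\to\infty$, $w_\lambda\to1$ pointwise.
\item[(ii)] The function $\psi$ is continuous and positive, $\psi(\lambda)\le16\lambda^2$, and $\psi(\lambda)\sim16\lambda^2$ as $\lambda\to0$. For $\lambda\ge1$,
\[
\lambda\log\lambda\le\psi(\lambda)\le\lambda(\log\lambda+12).
\]
\item[(iii)] There is a measure $\varpi$ on $(0,\infty)$ with $\int r^2\varpi(dr)=32$ such that $\psi(\lambda)=\int(e^{-\lambda r}-1+\lambda r)\varpi(dr)$.
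\end{itemize}
\end{proposition}

The proof is in Appendix~\ref{app}. By (iii), $\psi$ is the mechanism of a critical continuous-state branching process (CSBP) with no Brownian part. By (ii),
\[
\Theta(\lambda):=\lim_{B\to\infty}\Big(\int_\lambda^B\frac{dr}{\psi(r)}-\log\log B\Big)
\]
defines a decreasing bijection from $(0,\infty)$ onto $\R$, and
\begin{equation}\label{eq:Theta}
\Theta(\lambda)=-\log\log\lambda+O(1/\log\lambda)\quad(\lambda\to\infty),\qquad \Theta(\lambda)\sim\frac1{16\lambda}\quad(\lambda\to0).
\end{equation}
Let $\Lambda=\Theta^{-1}$. Then $\Lambda'=-\psi(\Lambda)$, and the solution of $\partial_sv_s=-\psi(v_s)$, $v_0=\lambda$, is
\begin{equation}\label{eq:flow}
v_s(\lambda)=\Lambda(s+\Theta(\lambda)).
\end{equation}

\subsection{Main results}\label{sec:results}

For $\alpha\in[0,\infty]$, let $p_\alpha=(1-1/\alpha)_+$, so that $p_\alpha=0$ for $\alpha\le1$ and $p_\infty=1$.

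\begin{theorem}[Kolmogorov estimate]\label{th:K}
For every $s_0\in\R$, uniformly in $s\ge s_0$ and $x\in[0,L)$,
\begin{equation}\label{eq:K}
\P_x\big(Z(t_*+s\tau)>0\big)=(1+o(1))\,\hb(x)\,u_{\Lambda(s)}(x).
\end{equation}
In particular, the following hold.
\begin{itemize}
\item[(i)] Fix $x\ge0$ and let $\zeta$ be the extinction time. Under $\P_x$, $(\zeta-t_*)/\tau$ converges in law to a real random variable $S_x$ with $\P(S_x>s)=w_{\Lambda(s)}(x)$.
\item[(ii)] If $t/L^3\to\infty$ and $t/t_*\to\alpha\in[0,\infty]$, then, uniformly in $x\in[0,L)$,
\[
\frac{2h(x)}{\Sigma^2t\;\P_x(Z(t)>0)}\to p_\alpha .
\]
\end{itemize}
\end{theorem}

Fix $k\ge2$. On $\{Z(t)>0\}$, let $D(t)$ be the matrix of distances $d_t$ between $k$ particles drawn uniformly and independently from $\mathcal N_t$. Let $\mathcal E$ be the mass of a Brownian coalescent point process (CPP) of height $1$, and let $H$ be the distance matrix of $k$ uniform points in it (see Section~\ref{sec:limits}). The variable $\mathcal E$ is exponential with mean $1$.

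\begin{theorem}[Yaglom law and genealogy]\label{th:Y}
Suppose that $t/L^3\to\infty$ and $t/t_*\to\alpha\in[0,\infty]$. Let $x=x_L\in[0,L)$ be arbitrary and put $\bar Z=2Z(t)/(\Sigma^2t)$. The following hold under $\P_x(\,\cdot\mid Z(t)>0)$.
\begin{itemize}
\item[(i)] The law of $\bar Z$ converges to $(1-p_\alpha)\delta_0+p_\alpha e^{-z}\mathbf 1_{z>0}\,dz$.
\item[(ii)] Let $g$ and $\phi$ be bounded and continuous, with $g(0)=0$ if $\alpha<\infty$. The expectation of $g(\bar Z)\phi(D(t)/t)$ converges to $p_\alpha\E[g(\mathcal E)\phi(H)]$.
\item[(iii)] If $1<\alpha<\infty$ and $0<\rho<1$, the probability that $Z(t)>e^{L-L^\rho}$ converges to $(\alpha-1)/(\alpha-\rho)$.
\item[(iv)] If $0<\alpha<1$ and $x$ is fixed, then $e^{-t/\tau}(L-\log Z(t))$ converges in law to $e^{-S_x}$.
\end{itemize}
\end{theorem}

Thus, among times $t\gg L^3$, the classical Kolmogorov estimate and the classical Yaglom law hold \emph{if and only if} $t\gg L^3\log L$. Parts (iii) and (iv) give the size of the population on the event that produces the atom.

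\begin{rem}
The theorems of \cite{BT} concern $L=c\log N+6\log\log N$, a fixed $x$, and $t$ proportional to $N^{1-c}$. This is a special case of $\alpha=\infty$, the survival estimate being read as a ratio as in \cite[Proposition 7.1]{BT}. When $\alpha=\infty$, part (ii) also gives their Gromov-weak convergence to the CPP. Indeed, polynomials are convergence determining for random metric probability spaces \cite{DGP}, and this can be applied to the laws weighted by $g(\bar Z)$ with $g>0$.
\end{rem}

We now start from many particles. We measure time in units of $\theta$ and population size in units of $nK$, in one of two regimes:
\[
\text{(I)}\quad\theta=\tau,\quad n=1,\quad\Psi=\psi;\qquad\qquad
\text{(II)}\quad\theta/\tau\to\infty,\quad n=16\theta/\tau,\quad\Psi(\lambda)=\lambda^2 .
\]
In regime (II), $nK\sim\Sigma^2\theta/2$ by \eqref{eq:Sigma}.

\begin{theorem}[Fitness waves]\label{th:W}
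In either regime, take finite deterministic initial configurations such that
\begin{equation}\label{eq:init}
\frac1n\sum_{i\in\mathcal N_0}\hb(x_i(0))\to z_0\in(0,\infty),\qquad\frac1n\max_{i\in\mathcal N_0}\hb(x_i(0))\to0 .
\end{equation}
Let $\Xi$ be the CSBP with mechanism $\Psi$ started from $z_0$.
\begin{itemize}
\item[(i)] The finite-dimensional distributions of $(Z(s\theta)/(nK))_{s>0}$ converge to those of $(\Xi_s)_{s>0}$.
\item[(ii)] Let $s>0$ and let $D^\Psi_s$ be the distance matrix of $k$ individuals sampled from $\Xi$ at time $s$. For bounded continuous $g$ and $\phi$ with $g(0)=0$,
\[
\E\Big[g\Big(\frac{Z(s\theta)}{nK}\Big)\phi\Big(\frac{D(s\theta)}{\theta}\Big)\Big]\to\E\big[g(\Xi_s)\phi(D^\Psi_s)\big].
\]
\end{itemize}
\end{theorem}

\begin{rem}
In regime (II), $\Xi$ is Feller's diffusion and the genealogy is binary. For $\theta$ of order $N^{1-c}$, this limit was predicted, with a sketch of proof, in \cite[Remark 1.6]{BT}. In regime (I), mergers of every size occur. Indeed, the ancestors of a Poisson sample of intensity $\lambda$ form a branching process \cite{FMM}. At distance $s$ from the leaves, a lineage splits into $j\ge2$ lineages at rate $\frac{v^{j-1}}{j!}\int r^je^{-vr}\varpi(dr)>0$, where $v=v_s(\lambda)$.
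\end{rem}

\subsection{Biological motivation}\label{sec:bio}

Position stands for mutational load, and the reflecting boundary for the mutation-free type. Consider $N=\lfloor z_0nK\rfloor$ individuals placed independently according to $\tilde h$. The sum in \eqref{eq:init} has mean $z_0+o(1)$, and the sum of the squares of its terms has mean $O(1/(n\tau))$. Hence \eqref{eq:init} holds in probability, and Theorem~\ref{th:W} applies after conditioning on the initial positions. Since $K\sim2\pi^2e^L/L^3$, the picture is as follows.
\begin{itemize}
\item If $\log N+3\log\log N-L\to+\infty$, the population behaves neutrally, with effective size of order $N/\Sigma^2\asymp NL^6e^{-L}$. No power law relating $N$ and $e^L$ is needed.
\item If $\log N+3\log\log N-L$ has a finite limit, the population evolves on the time scale $\log(N)^3$, with jumps and multiple mergers. It is then not equivalent to a neutral Wright--Fisher population of any size.
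\end{itemize}
The critical width $\log N+3\log\log N$ is also the width of the wave in \cite{BBS13}. An upper bound on fitness therefore suppresses multiple mergers only when it lies well inside the width that the wave would have without it.

\subsection{Connection with previous work}

The closest work is \cite{BT}, and we know of no later improvement for this model. Besides the theorems recalled above, it proves the Kolmogorov estimate for times larger than a multiple of $L^7$. For a \emph{fixed} critical branching Markov process, Kolmogorov and Yaglom limits and convergence to the Brownian tree are known in great generality \cite{Powell,HHKW,HP}. Those results let $t\to\infty$ first and do not locate the thresholds in $L$. For BBM with an inhomogeneous branching rate, Brownian and stable genealogies are obtained in \cite{ST,FST}.

In the absence of reflection, the time scale $L^3$ and Neveu's mechanism $\lambda\log\lambda$ were established in \cite{BBS13}. Survival at the critical drift is governed by Kesten's curve $(3\pi^2t/2)^{1/3}$; see \cite{Kesten,DS,BBS14} and the sharp results of Maillard and Schweinsberg \cite{MS}. The curve used in Section~\ref{sec:K} reduces to Kesten's when $\gamma=0$. The link in Theorem~\ref{th:Y}(iv) between extinction time and doubly exponential behaviour has a counterpart in \cite{MS}.

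Unlike \cite{BT}, we compute no higher moments and work with the FKPP equation throughout. Several ingredients are borrowed. The projection of the equation on $\tilde h$ comes from \cite{Powell,BT}, and the mixing and Green's function bounds from \cite{BT}. Matching a nonlinear profile to a long sine arch is the idea of Brunet and Derrida \cite{BD}. Barriers made from linear Dirichlet problems appear in \cite{HNRR}, and the Gaussian factor that compensates for a moving boundary is a classical device, used for BBM in \cite{Roberts}. Recovering uniform samples from Poisson samples is the approach of Johnston and Lambert \cite{JL}.

\section{Outline of the proof}

\subsection{The limiting genealogies}\label{sec:limits}

\paragraph{The Brownian CPP \cite{Popovic}.} Take a Poisson process of points $(y,r)\in(0,\infty)^2$ with intensity $dy\otimes r^{-2}dr$. The CPP of height $r_0$ is the interval from $0$ to the first $y$ that carries a point with $r\ge r_0$, equipped with Lebesgue measure. The distance between two of its elements is the largest $r$ found between them. Its mass is exponential with mean $r_0$.

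\paragraph{The genealogy of a CSBP \cite{BLG}.} Let $V_s(\lambda)$ solve $\partial_sV_s=-\Psi(V_s)$, $V_0=\lambda$. Thus $V_s=v_s$ in regime (I), $V_s(\lambda)=\lambda/(1+s\lambda)$ in regime (II), and $V_s(0)=0$. Given $0=s_0<\dots<s_p=s$, let $Y_1,\dots,Y_p$ be independent subordinators with Laplace exponents $V_{s_j-s_{j-1}}$. They have no drift: in regime (I), \eqref{eq:Theta} and \eqref{eq:flow} give $\log v_s(\lambda)\sim e^{-s}\log\lambda$ as $\lambda\to\infty$.

Set $\Xi_{s_j}=Y_j(\Xi_{s_{j-1}})$. The individuals alive at time $s_j$ are the points of $[0,\Xi_{s_j}]$, and $y$ descends from $y'$ if $Y_j(y'-)<y\le Y_j(y')$. These constructions are consistent under refinement of the subdivision. The distance between two individuals alive at time $s$ is $s$ minus the supremum of the rational times at which they share an ancestor, and is $s$ if there is no such time.

\subsection{The FKPP semigroup}

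Let $P_t$ be the mean semigroup of the BBM. Its generator is $\mathcal L=\frac12\partial_{xx}+\beta\partial_x+\frac12$, with a Neumann condition at $0$ and a Dirichlet condition at $L$. For measurable $F:[0,L)\to[0,1]$, define
\[
\U_tF(x)=1-\E_x\prod_{i\in\mathcal N_t}\big(1-F(x_i(t))\big),\qquad \w F=K\int_0^LF\tilde h\,dx=\Pi(F/\hb),
\]
where $\Pi(G)=\int G\,\Pi\,dx$. The operators $\U_t$ form an order-preserving semigroup. By McKean's argument \cite{McKean}, $f(t,\cdot)=\U_tF$ solves $\partial_tf=\mathcal Lf-\frac12f^2$ for $t>0$, and
\begin{equation}\label{eq:mild}
f(t)=P_tF-\frac12\int_0^tP_{t-s}\big(f(s)^2\big)ds .
\end{equation}

All three theorems follow from the next two propositions.

\begin{proposition}[Data of bounded weight]\label{prop:avg}
Fix $B\ge1$. Suppose that $\lambda:=\w F\in(0,B]$ and $F\le B\lambda(\hb+1/K)$. Then, for $L$ large, all $t\ge3L^{5/2}$ and all $x\in[0,L)$,
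\[
\U_tF(x)=\big(1+O(L^{-1/2})\big)\,\hb(x)\,u_{v_{t/\tau}(\lambda)}(x).
\]
The implied constant and the lower bound on $L$ depend only on $B$.
\end{proposition}

\begin{proposition}[Large data]\label{prop:front}
Suppose that either
\begin{itemize}
\item[(a)] $F\equiv1$ and $t_F=t_*$, or
\item[(b)] $F\equiv1-\exp(-e^{L^\rho-L})$ and $t_F=\rho\tau\log L$, where $\rho=\rho_L$ converges to a limit in $(0,1)$.
\end{itemize}
Then, for every $s_0\in\R$, uniformly in $s\ge s_0$ and $x\in[0,L)$,
\[
\U_{t_F+s\tau}F(x)=(1+o(1))\,\hb(x)\,u_{\Lambda(s)}(x).
\]
\end{proposition}

\subsection{Heuristics}

The following picture is not used in the proofs. The weight $a(t)=\w{f(t)}$ changes on the time scale $L^3$, whereas the shape of $f$ relaxes in time $L^2$. So $f$ should stay close to the stationary profile $\hb u_{a(t)}$, and inserting this profile in the equation for $a$ gives $\tau\dot a=-\psi(a)$.

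Because $\int^\infty d\lambda/\psi(\lambda)=\infty$, this equation does not come down from infinity. The datum $F\equiv1$, whose weight is $K$, therefore needs a time much longer than $\tau$ to reach a weight of order $1$. Meanwhile $f$ is a front at some distance $\ell(t)$ from the killing boundary, which moves according to $2\beta\dot\ell=\pi^2/\ell^2-\gamma^2$. The front slows down exponentially as it nears the reflecting boundary, and this produces the logarithm in $t_*$.

Section~\ref{sec:hk} collects linear estimates, and Section~\ref{sec:avg} proves Proposition~\ref{prop:avg}. Theorems~\ref{th:Y} and~\ref{th:W} are derived in Section~\ref{sec:gen}. Proposition~\ref{prop:front} and Theorem~\ref{th:K} are proved in Section~\ref{sec:K}, which does not rely on Section~\ref{sec:gen}.

\section{Heat kernel estimates}\label{sec:hk}

From now on $L$ is large, and in particular $\beta\ge3/4$. The letters $c,C$ denote positive constants that do not depend on $L$. Put $\ell_*=\pi/\gamma$. Then $\ell_*-L\in[1,2]$ and $\ell_*-L\to1$. Concavity of the sine and $|\varphi'|\le1$ give
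\begin{equation}\label{eq:phi}
\tfrac2\pi\min(1+x,L-x)\le\varphi(x)\le\min(1+x,L-x).
\end{equation}
The function $(1+x)\varphi'-\varphi$ equals $\beta-1\in[-\gamma^2,0]$ at $0$ and has derivative $-\gamma^2(1+x)\varphi$. It also equals $(1+x)^2(\varphi/(1+x))'$. Hence, on $[0,L]$,
\begin{equation}\label{eq:phi2}
|(1+x)\varphi'-\varphi|\le\gamma^2(1+x)^3,\qquad\Big|\frac{\varphi}{1+x}-1\Big|\le\gamma^2(1+x)^2,\qquad|e^{-\beta x}-e^{-x}|\le\gamma^2xe^{-\beta x}.
\end{equation}

Let $g_t$ be the heat kernel of $\frac12\partial_{xx}$ on $[0,L]$ with boundary conditions $G'(0)=\beta G(0)$ and $G(L)=0$. The kernel of $P_t$ is $e^{\gamma^2t/2}e^{\beta(x'-x)}g_t(x,x')$. The spine semigroup $Q_tG=P_t(\hb G)/\hb$ is Markov, preserves $\Pi$, and has kernel
\[
q_t(x,x')=e^{\gamma^2t/2}g_t(x,x')\varphi(x')/\varphi(x).
\]
The first lemma is essentially contained in \cite[Section 4]{BT}. We include the short proof.

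\begin{lemma}\label{lem:mix}
For $t\ge L^2$ and $x,x'\in[0,L)$, we have $|q_t(x,x')/\Pi(x')-1|\le Ce^{-t/L^2}$. For $t\ge0$ and measurable $R\ge0$,
\[
\sup_x\int_0^tQ_sR(x)\,ds\le C\Big(1+\frac t{L^2}\Big)\int_0^L\varphi R\,dx .
\]
\end{lemma}

\begin{proof}
The eigenfunctions of $g_t$ are $e_j(x)=\sin(\gamma_j(L-x))$, where $\tan(\gamma_jL)=-\gamma_j/\beta$, $\gamma_jL\in[(j-\frac12)\pi,j\pi]$ and $\gamma_1=\gamma$. They satisfy $\|e_j\|_2^2\ge L/2$, $|e_j(0)|\le\gamma_j/\beta$ and $|e_j'|\le\gamma_j$. By \eqref{eq:phi}, $|e_j|\le C\gamma_j\varphi\le Cje_1$. For $j\ge2$ we have $(\gamma_j^2-\gamma^2)/2\ge j^2/L^2$. The eigenfunction expansion then bounds $|q_t/\Pi-1|$ by $C\sum_{j\ge2}j^2e^{-j^2t/L^2}$, which proves the first claim.

The Green's function is
\[
\int_0^\infty g_s(x,x')ds=\frac{2(1+\beta(x\wedge x'))(L-x\vee x')}{1+\beta L}\le C\varphi(x).
\]
As $\gamma L\le\pi$, this gives $\int_0^{L^2}Q_sR\,ds\le C\int\varphi R$. For $s\ge L^2$, the first claim gives $Q_sR\le C\,\Pi(R)\le CL^{-2}\int\varphi R$.
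\end{proof}

\begin{lemma}\label{lem:mean}
We have $P_t1(x)\le Ce^{\beta(L-x)}$ if $t\le L^2$, and $P_t1(x)\le Ch(x)$ if $t\ge L^2$ or $x\le L/2$. Moreover,
\begin{equation}\label{eq:mean}
\sup_{t\ge0}\int_0^L\varphi^2\hb\,\Big(1+\frac{P_t1}{h}\Big)^2dx\le C .
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge L^2$, Lemma~\ref{lem:mix} gives $P_t1=hQ_t(1/h)\le Ch$. For $t\le L^2$,
\begin{equation}\label{eq:P1}
P_t1(x)\le Ce^{\beta(L-x)}\int_0^Lg_t(x,L-y')e^{-\beta y'}dy'\le Ce^{\beta(L-x)}.
\end{equation}
Let $g^+_t$ be the kernel of Brownian motion on $(0,\infty)$ killed at $0$. Its explicit form gives
\[
g^+_t(y,y')\le yy't^{-3/2}e^{-(y-y')^2/2t}\le Cyy'|y-y'|^{-3}.
\]
The kernel $g_t$ is at most that of the absolute value of a Brownian motion killed on leaving $(-L,L)$. Therefore $g_t(x,L-y')\le g_t^+(L-x,y')+g_t^+(L+x,y')$. For $x=L/2$ and $y'\le L/4$, this is at most $Cy'/L^2$. The range $y'>L/4$ contributes at most $e^{-\beta L/4}$ to the integral in \eqref{eq:P1}. Hence
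\[
P_t1(L/2)\le Ce^{\beta L/2}L^{-2}\le Ch(L/2).
\]
On $[0,L/2]$, both $P_t1$ and $h$ solve $\partial_tG=\mathcal LG$ with a Neumann condition at $0$, and $h\ge1$. The maximum principle yields $P_t1\le Ch$ on this interval.

Since $\int\varphi^2\hb\le C$, only the region $t\le L^2$, $x\ge L/2$ remains to be checked in \eqref{eq:mean}. There $P_t1/h\le C\tau/\varphi$, so the integrand is at most $C\tau^2\hb$, which is exponentially small in $L$.
\end{proof}

\section{Convergence of Laplace functionals}\label{sec:avg}

In this section, $f(t)=\U_tF$, $U(t)=f(t)/\hb$, $a(t)=\w{f(t)}=\Pi(U(t))$ and $T=L^{5/2}$. By \eqref{eq:mild} and the semigroup property,
\begin{equation}\label{eq:a}
0\le U(t+s)\le Q_sU(t),\qquad \dot a(t)=-\frac1\tau\int_0^L\varphi^2\hb\,U(t)^2dx .
\end{equation}

\subsection{Relaxation to the stationary profile}

\begin{lemma}\label{lem:relax}
Fix $B$. If $F\le b\hb$ with $b\le B$, and $\lambda=\w F>0$, then $\sup_x|U(2T,x)-u_\lambda(x)|\le CbL^{-1/2}$, where $C$ depends only on $B$.
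\end{lemma}

\begin{proof}
We have $\lambda\le b$ and $U(t)\le b$ for all $t$. By \eqref{eq:a}, the function $Q_TU(0)-U(T)$ is non-negative, and its $\Pi$-integral is $\lambda-a(T)\le Cb^2T/\tau$. Lemma~\ref{lem:mix} gives $|Q_TU(0)-\lambda|\le Cbe^{-\sqrt L}$. Proposition~\ref{prop:psi}(i) gives $\Pi(|\lambda-u_\lambda|)\le Cb^2/L$. Adding these bounds,
\begin{equation}\label{eq:L1}
\Pi(|U(T)-u_\lambda|)\le CbL^{-1/2}.
\end{equation}

To make this uniform in $x$, we use $\tilde f=\hb u_\lambda$ as an approximate solution. It satisfies both boundary conditions. Equation \eqref{eq:w} reads $\frac12u_\lambda''+\frac{1}{1+x}u_\lambda'=\frac12(1+x)e^{-x}u_\lambda^2$, and $\mathcal L(\hb u)=\hb(\frac12u''+\frac{\varphi'}\varphi u')$. Thus $\mathcal L\tilde f-\frac12\tilde f^2=\hb R$ with
\[
R=\Big(\frac{\varphi'}{\varphi}-\frac1{1+x}\Big)u_\lambda'+\frac12\big((1+x)e^{-x}-\hb\big)u_\lambda^2 .
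\]
By \eqref{eq:phi2} and Proposition~\ref{prop:psi}(i), $\varphi|R|\le Cb^2/L^2$. The difference $\Delta=f-\tilde f$ solves
\[
\partial_t\Delta=\mathcal L\Delta-\tfrac12(f+\tilde f)\Delta+\hb R .
\]
Since $f+\tilde f\ge0$, the Feynman--Kac formula gives
\[
|U(2T)-u_\lambda|\le Q_T|U(T)-u_\lambda|+\int_0^TQ_s|R|\,ds .
\]
By Lemma~\ref{lem:mix} and \eqref{eq:L1}, each term is at most $CbL^{-1/2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:avg}}

Constants may depend on $B$.

\emph{Step 1: $U$ is controlled by its mean.} By assumption, $U(t)\le B\lambda(1+P_t1/h)$. So \eqref{eq:mean} and \eqref{eq:a} give
\begin{equation}\label{eq:early}
0\le\lambda-a(t)\le C\lambda^2t/\tau .
\end{equation}
Let $a_j=a(jL^2)$. By \eqref{eq:early}, $a_0\le2a_1$. For $j\ge1$ and $t\ge jL^2$, Lemma~\ref{lem:mix} and \eqref{eq:a} give $U(t)\le Ca_{j-1}$, and hence $a_j-a_{j+1}\le Ca_{j-1}^2/L$. If $a_{j-1}\le2a_j$, the last quantity is at most $4CBa_j/L\le a_j/2$. By induction, $a_{j-1}\le2a_j$ for all $j\ge1$. As $a$ is non-increasing, we conclude that
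\begin{equation}\label{eq:harnack}
U(t)\le Ca(t)\quad\text{and}\quad|\dot a(t)|\le Ca(t)/\tau\qquad\text{for all }t\ge L^2 .
\end{equation}

\emph{Step 2: The profile.} Let $t\ge3T$. By \eqref{eq:harnack}, $a(t-2T)=(1+O(L^{-1/2}))a(t)$, and Lemma~\ref{lem:relax} applies to $f(t-2T)$ with $b=Ca(t-2T)$. With Proposition~\ref{prop:psi}(i), this yields, uniformly in $x$,
\begin{equation}\label{eq:profile}
U(t,x)=(1+O(L^{-1/2}))\,u_{a(t)}(x).
\end{equation}

\emph{Step 3: The equation for $a$.} By \eqref{eq:phi2},
\[
\int_0^\infty\big|\varphi^2\hb\,\mathbf 1_{x<L}-(1+x)^3e^{-x}\big|dx=O(L^{-2}).
\]
Also $\psi(a)=\int_0^\infty(1+x)^3e^{-x}u_a^2\,dx\ge ca^2$ for $a\le B$. Inserting \eqref{eq:profile} in \eqref{eq:a} therefore gives $\tau\dot a=-(1+O(L^{-1/2}))\psi(a)$ for $t\ge3T$. Equivalently,
\[
\Theta(a(t))=\Theta(a(3T))+(1+O(L^{-1/2}))(t-3T)/\tau .
\]
For $r\in(0,B]$, the derivative of $\Theta(r)$ with respect to $1/r$ is $r^2/\psi(r)\in[1/16,C]$. By \eqref{eq:early}, it follows that $\Theta(a(3T))=\Theta(\lambda)+O(L^{-1/2})$. Put $v=v_{t/\tau}(\lambda)$, so that $\Theta(v)=\Theta(\lambda)+t/\tau$. The same bounds on the derivative give
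\[
\Big|\frac1{a(t)}-\frac1v\Big|\le CL^{-1/2}\Big(1+\frac t\tau\Big),\qquad\frac1v\ge\frac1B+\frac{ct}\tau .
\]
Thus $a(t)=(1+O(L^{-1/2}))v$. The result follows from \eqref{eq:profile} and Proposition~\ref{prop:psi}(i). \qed

\subsection{The two scaling regimes}

Fix regime (I) or (II). We call $F=F_L:[0,L)\to[0,1]$ \emph{admissible with weight} $\lambda\ge0$ if $F\le C(\hb+1/K)/n$ for some $C$, and $n\w F\to\lambda$. For example, the constant $1-e^{-\lambda/(nK)}$ is admissible with weight $\lambda$.

\begin{cor}\label{cor:adm}
Let $F$ be admissible with weight $\lambda$, and let $s>0$.
\begin{itemize}
\item[(i)] $\U_{s\theta}F$ is admissible with weight $V_s(\lambda)$.
\item[(ii)] In regime (II), $n\,\U_{s\theta}F/\hb\to V_s(\lambda)$ uniformly on $[0,L)$.
\item[(iii)] Under \eqref{eq:init}, $\E\prod_{i\in\mathcal N_{s\theta}}(1-F(x_i(s\theta)))\to e^{-z_0V_s(\lambda)}$.
\end{itemize}
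\end{cor}

\begin{proof}
If $\lambda=0$, everything follows from the bound $\U_{s\theta}F\le C\w F\hb$, given by Lemma~\ref{lem:mix}. If $\lambda>0$, Proposition~\ref{prop:avg} applies.

In regime (I), it shows that $\U_{s\theta}F/\hb-u_{v_s(\lambda)}\to0$ uniformly. Now $u_{v_s(\lambda)}(x)\to v_s(\lambda)$ as $x\to\infty$, and the $\Pi$-measure of any bounded set tends to $0$. This proves (i).

In regime (II), $\w F\to0$. Since $\partial_r(1/v_r)=\psi(v_r)/v_r^2$ and $\psi(v)/v^2\to16$ as $v\to0$, we get
\[
1/v_{s\theta/\tau}(\w F)=n\,(1/\lambda+s+o(1)).
\]
As $u_v/v\to1$ uniformly when $v\to0$, this proves (ii), and (i) follows.

The expectation in (iii) equals $\prod_{i\in\mathcal N_0}(1-\U_{s\theta}F(x_i(0)))$. In regime (I), \eqref{eq:init} and \eqref{eq:phi} force $\min_ix_i(0)\to\infty$. So in both regimes $\U_{s\theta}F(x_i(0))=(V_s(\lambda)+o(1))\hb(x_i(0))/n$ uniformly in $i$, and (iii) follows from \eqref{eq:init}.
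\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:W}(i)]
If $F$ is admissible with weight $\lambda$, then $1-e^{-\mu/(nK)}(1-F)$ is admissible with weight $\mu+\lambda$. Let $0<s_1<\dots<s_p$. Apply the branching property at the times $s_{p-1}\theta,\dots,s_1\theta$ in turn, and use Corollary~\ref{cor:adm}(i) and (iii). We find that $\E\exp(-\sum_j\mu_jZ(s_j\theta)/(nK))$ converges to
\[
\exp\Big(-z_0V_{s_1}\big(\mu_1+V_{s_2-s_1}(\mu_2+\dots+V_{s_p-s_{p-1}}(\mu_p))\big)\Big).
\]
This is the Laplace transform of $(\Xi_{s_1},\dots,\Xi_{s_p})$.
\end{proof}

\section{Convergence of genealogies}\label{sec:gen}

We treat two settings together. Each comes with a normalising factor $c_L$ and a limiting population, whose mass is denoted by $X$ and whose sampled distance matrix is denoted by $D$.
\begin{itemize}
\item[(W)] The setting of Theorem~\ref{th:W}, with $c_L=1$ and $(X,D)=(\Xi_s,D_s^\Psi)$.
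\item[(Y)] Regime (II) with $s=1$ and one initial particle at $x=x_L$, with $c_L=n/\hb(x)$ and $(X,D)=(\mathcal E,H)$.
\end{itemize}

\subsection{Poisson samples}

Fix $\lambda>0$ and $0=s_0<s_1<\dots<s_p=s$. Mark each particle alive at time $s\theta$ independently with probability $1-e^{-\lambda/(nK)}$. In the limiting population, mark the points of a Poisson process of intensity $\lambda$.

Let $\T_p=\{\bullet\}$, and for $j<p$ let $\T_j$ be the countable set of non-empty finite multisets of elements of $\T_{j+1}$. A marked particle has \emph{shape} $\bullet$. For $j<p$, the shape of a particle alive at time $s_j\theta$ is the multiset of the non-empty shapes of its descendants at time $s_{j+1}\theta$. Particles with no marked descendant have the empty shape. Let $\mathcal S\in\T_0\cup\{\emptyset\}$ be the multiset of all non-empty shapes present at time $s_1\theta$. Define $\mathcal S_\infty$ in the same way in the limiting population.

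\begin{lemma}\label{lem:shape}
In both settings, $c_L\P(\mathcal S=\sigma)\to\P(\mathcal S_\infty=\sigma)$ for every $\sigma\in\T_0$.
\end{lemma}

\begin{proof}
For $b\in[0,1]^{\T_{j+1}}$ and $\sigma\in\T_j$, write $b^\sigma=\prod_{\sigma'\in\sigma}b_{\sigma'}$, and set $b^\emptyset=1$. Define finite measures $\nu_j$ on $\T_j$ by $\nu_p=\lambda\delta_\bullet$ and
\begin{equation}\label{eq:nu}
\sum_{\sigma\in\T_j}\nu_j(\sigma)(1-b^\sigma)=V_{s_{j+1}-s_j}(\mu),\qquad\text{where }\mu=\sum_{\sigma'\in\T_{j+1}}\nu_{j+1}(\sigma')(1-b_{\sigma'}).
\end{equation}
To construct $\nu_j$, integrate the law of a Poisson multiset of intensity $r\nu_{j+1}$ against the L\'evy measure of $V_{s_{j+1}-s_j}$ in the variable $r$, and discard the empty multiset.

The left side of \eqref{eq:nu} determines the measure. Moreover, if such expressions converge for every $b$ to that of a finite measure, then the measures converge in total variation. Indeed, $b=0$ gives convergence of the total masses. Finitely supported $b$ then give convergence of each coefficient, by the continuity theorem for generating functions, and Scheff\'e's lemma applies.

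\emph{Step 1: The BBM.} Let $F_j^\sigma(x)$ be the probability that a particle at $x$ at time $s_j\theta$ has shape $\sigma$. The branching property gives
\begin{equation}\label{eq:rec}
\sum_{\sigma\in\T_j}F_j^\sigma\,(1-b^\sigma)=\U_{(s_{j+1}-s_j)\theta}\Big(\sum_{\sigma'\in\T_{j+1}}F_{j+1}^{\sigma'}\,(1-b_{\sigma'})\Big).
\end{equation}
We claim that $\sum_\sigma F_j^\sigma$ is admissible and that $(n\w{F_j^\sigma})_\sigma\to\nu_j$ in total variation. This is clear for $j=p$. If it holds for $j+1$, the argument of $\U$ in \eqref{eq:rec} is admissible with weight $\mu$. Corollary~\ref{cor:adm}(i) then gives the claim for $j$.

For the last step, $j=0$, we use the other parts of Corollary~\ref{cor:adm}. In setting (Y), part (ii) gives $c_L\P_x(\mathcal S=\sigma)\to\nu_0(\sigma)$. In setting (W), part (iii) gives
\begin{equation}\label{eq:Wlim}
\E\, b^{\mathcal S}\to\exp\Big(-z_0\sum_{\sigma\in\T_0}\nu_0(\sigma)(1-b^\sigma)\Big).
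\end{equation}

\emph{Step 2: The CSBP.} Extend the marks to the whole half-line. Suppose that the individuals at time $s_{j+1}$ with a non-empty shape, together with their shapes, form a Poisson process of intensity $dy\otimes\nu_{j+1}$. The jump intervals of the driftless subordinator $Y_{j+1}$ cover almost every point. They receive independent Poisson multisets, of intensity $r\nu_{j+1}$ for a jump of size $r$. By the construction of $\nu_j$, the same property holds at time $s_j$. Hence $\E\,b^{\mathcal S_\infty}$ is the right side of \eqref{eq:Wlim}.

\emph{Step 3: The CPP.} Put $r_j=1-s_j$. For $j<p$, let $\tilde\nu_j(\sigma)$ be $1/r_j$ times the probability that a marked CPP of height $r_j$ has shape $\sigma$, and let $\tilde\nu_p=\nu_p$. We check that these measures satisfy \eqref{eq:nu}. For $j=p-1$, the left side is $r_j^{-1}(1-\E e^{-\mu r_j\mathcal E})=\mu/(1+r_j\mu)$. For $j<p-1$, the points with $r\ge r_{j+1}$ cut the CPP into $G$ independent CPPs of height $r_{j+1}$. Here $G$ is independent of the pieces and geometric on $\{1,2,\dots\}$ with parameter $r_{j+1}/r_j$. So the left side is
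\[
\frac1{r_j}\Big(1-\E\big[(1-r_{j+1}\mu)^G\big]\Big)=\frac{\mu}{1+(r_j-r_{j+1})\mu},
\]
as required. Since $r_0=1$, we obtain $\P(\mathcal S_\infty=\sigma)=\nu_0(\sigma)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:Y} and~\ref{th:W}}

\begin{lemma}\label{lem:depois}
Put $m=nK$. In both settings, for $g$ continuous with compact support in $(0,\infty)$ and $\phi$ bounded and continuous,
\[
c_L\,\E\big[g(Z(s\theta)/m)\,\phi(D(s\theta)/\theta)\big]\to\E[g(X)\phi(D)].
\]
\end{lemma}

\begin{proof}
We may take $\phi\ge0$. Write $Z=Z(s\theta)$. For a sample of $k$ individuals, let $\hat D$ be the matrix whose off-diagonal entries are $s-s_l$, where $l$ is the largest index in $\{1,\dots,p-1\}$ at which the two individuals share an ancestor, and $l=0$ if there is none. Each entry differs from the rescaled distance by at most the mesh of the subdivision.

Given the BBM and given that there are exactly $k$ marks, the marked particles, listed in random order, are a uniform sample without replacement. The conditional law of their matrix $\hat D$ given the marked population is a function of $\mathcal S$. Summing Lemma~\ref{lem:shape} over the finitely many shapes with $k$ marks, we get, for every $\lambda>0$,
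\[
c_L\,\E\Big[\binom Zk(e^{\lambda/m}-1)^ke^{-\lambda Z/m}\phi(\hat D)\Big]\to\E\Big[\frac{(\lambda X)^k}{k!}e^{-\lambda X}\phi(\hat D)\Big].
\]
Since $m\to\infty$, this says that the Laplace transforms of the measures
\[
c_L\,\E\big[m^{-k}Z(Z-1)\cdots(Z-k+1)\,\phi(\hat D);\ Z/m\in dz\big]
\]
converge on $(0,\infty)$ to that of $\E[X^k\phi(\hat D);X\in dz]$. This implies vague convergence \cite[Section XIII.1, Theorem 2a]{Feller}. We integrate $g(z)/z^k$. On the support of $g$, $Z\to\infty$ uniformly, so the falling factorial is equivalent to $Z^k$, and sampling with or without replacement makes no difference in the limit.

This proves the lemma with $\hat D$ in place of the distance matrices. The case $\phi\equiv1$ shows that $c_L\E|g(Z/m)|$ is bounded. We may therefore let the mesh tend to $0$, using uniform continuity of $\phi$ on matrices with entries in $[0,s]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:W}(ii)]
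By part (i), $Z(s\theta)/m$ is tight. So Lemma~\ref{lem:depois} extends to all bounded continuous $g$ with $g(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Y}]
Work in setting (Y) with $\theta=t$. By \eqref{eq:Sigma} and Theorem~\ref{th:K}(ii), $m\sim\Sigma^2t/2$ and $1/(c_L\P_x(Z(t)>0))\to p_\alpha$. Corollary~\ref{cor:adm}(ii), applied to $F\equiv1-e^{-\lambda/m}$, gives
\[
\E_x\big[1-e^{-\lambda Z(t)/m}\mid Z(t)>0\big]\to p_\alpha\frac{\lambda}{1+\lambda}.
\]
This is (i). Lemma~\ref{lem:depois} gives (ii) for $g$ compactly supported in $(0,\infty)$. The general case follows from (i), which provides tightness and, if $\alpha=\infty$, shows that no mass accumulates at $0$.

For (iii), let $J(\rho)=\E_x[1-\exp(-Z(t)e^{L^\rho-L})\mid Z(t)>0]$. This is the ratio of the two solutions in Proposition~\ref{prop:front}, at time $t$. Since $u_{\Lambda(s)}(x)\sim1/(16s)$ uniformly in $x$ as $s\to\infty$,
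\[
J(\rho)\sim\frac{t-t_*}{t-\rho\tau\log L}\to\frac{\alpha-1}{\alpha-\rho}.
\]
Whenever $L^\rho-L^{\rho'}\to\infty$ and $L^{\rho''}-L^\rho\to\infty$, we have
\begin{equation}\label{eq:sandwich}
J(\rho')-o(1)\le\P_x\big(Z(t)>e^{L-L^\rho}\mid Z(t)>0\big)\le J(\rho'')+o(1).
\end{equation}
Taking fixed $\rho'<\rho<\rho''$ and letting them tend to $\rho$ proves (iii).

For (iv), Theorem~\ref{th:K}(i) shows that $\P_x(Z(t)>0)\to1$. For $s\in\R$, let $\rho(s)=(t/\tau-s)/\log L$. Then $\rho(s)\to\alpha$ and $L^{\rho(s)}=e^{t/\tau-s}$. Proposition~\ref{prop:front}(b) gives $J(\rho(s))\to w_{\Lambda(s)}(x)$, which is continuous in $s$. By \eqref{eq:sandwich}, the probability that $e^{-t/\tau}(L-\log Z(t))<e^{-s}$ converges to $w_{\Lambda(s)}(x)=\P(S_x>s)$.
\end{proof}

\section{Kolmogorov estimate (Proof of Theorem~\ref{th:K})}\label{sec:K}

Let $F$ be as in Proposition~\ref{prop:front}. In this section we regard $f=\U_tF$ as a function of $t$ and $y=L-x$. It solves $\Pc f+\frac12f^2=0$, where $\Pc=\partial_t-\frac12\partial_{yy}+\beta\partial_y-\frac12$. Note that
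\begin{equation}\label{eq:conj}
\Pc(e^{\beta y}G)=e^{\beta y}\big(\partial_tG-\tfrac12\partial_{yy}G-\tfrac12\gamma^2G\big).
\end{equation}
Given an increasing curve $\ell(t)<\ell_*$, we write
\[
\kappa=\pi/\ell>\gamma,\qquad z=\ell-y,\qquad S(t,y)=\sin(\kappa y)/\kappa .
\]
For $0\le y\le\ell$, the quantity $\sin(\kappa y)/\kappa$ is non-increasing in $\kappa$. On this range,
\begin{equation}\label{eq:S}
\partial_tS\ge0,\qquad\tfrac2\pi\min(y,z)\le S\le\varphi(L-y).
\end{equation}

\subsection{Two barriers}

\begin{lemma}[Upper barrier]\label{lem:up}
Suppose that $\beta\dot\ell=\frac12(\kappa^2-\gamma^2)$ and $2\le\ell\le\ell_*-2$ on $[t_0,t_1]$, with $t_0>0$. Let $f^+=24e^{-\beta z}S$. If $f\le f^+$ on $\{0\le y\le\ell-1\}$ at time $t_0$, then this remains true up to time $t_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:conj} and \eqref{eq:S}, $\Pc f^+=24e^{-\beta z}\partial_tS\ge0\ge\Pc f$. Both functions vanish at $y=0$. At $y=\ell-1$, $f^+\ge48/(\pi e)>1\ge f$. The maximum principle applies.
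\end{proof}

The lower barrier carries a small prefactor $\delta$, which makes it easy to place below $f$ initially. The prefactor grows as the front advances, at a cost of only $O(\kappa^3)$ in speed.

\begin{lemma}[Lower barrier]\label{lem:low}
For each $A\ge1$ there is $M_0\ge3$, independent of $L$, with the following property. Suppose that
\[
\beta\dot\ell=\tfrac12(\kappa^2-\gamma^2)+(A+2)\kappa^3\qquad\text{and}\qquad M_0\le\ell\le\ell_*-M_0\qquad\text{on }[t_0,t_1].
\]
Let $\delta=(\ell_*-\ell)^{-A}$ and $\Phi=-\dot\ell y^2/(2\ell)$. For $0\le y\le\ell+1$, let $f^-=f_1+f_2$, where
\[
f_1=\delta e^{-\beta z}e^{\Phi}S,\qquad f_2=\tfrac14\delta e^{-(\beta+1/2)z}(1-e^{-y}).
\]
Then, with an absolute constant $C$, we have $-C\kappa\le\Phi\le0$ and
\begin{equation}\label{eq:fminus}
|f^-|\le C\delta e^{-\beta z}\min(y,2+z).
\end{equation}
If $f^-\le f$ on $\{0\le y\le\ell+1\}$ at time $t_0$, then this remains true up to time $t_1$.
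\end{lemma}

\begin{proof}
We have $\kappa\le\pi/M_0$ and $\delta\le1/M_0$. All inequalities below hold once $M_0$ is large in terms of $A$.

\emph{Step 1: The curve.} We have $0<\dot\ell\le\kappa^2$. This gives the bound on $\Phi$, and \eqref{eq:fminus} follows from $|S|\le\min(y,|z|)$. Differentiating the equation for $\ell$ and using $\dot\kappa=-\kappa^2\dot\ell/\pi$, we get $-\kappa^5\le\ddot\ell\le0$. Moreover,
\[
\tfrac12(\kappa^2-\gamma^2)\le\kappa(\kappa-\gamma)\le\kappa^3(\ell_*-\ell)/\pi ,
\]
so $\dot\ell\le\kappa^3(\ell_*-\ell)$. Consequently, for $y\le\ell+1$,
\begin{equation}\label{eq:three}
0\le\frac{\dot\delta}\delta\le A\kappa^3,\qquad0\le\frac{3\dot\ell}{2\ell}\le\kappa^3,\qquad0\le-\frac{\ddot\ell y^2}{2\ell}\le\kappa^3 .
\end{equation}

\emph{Step 2: The linear terms.} We have
\[
\partial_tS=\frac{\dot\ell}{\ell}(S-y\partial_yS),\qquad\partial_y\Phi=-\frac{\dot\ell y}\ell,\qquad\partial_t\Phi-\frac12\partial_{yy}\Phi-\frac12(\partial_y\Phi)^2=\frac{\dot\ell}{2\ell}-\frac{\ddot\ell y^2}{2\ell}.
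\]
When these are inserted in \eqref{eq:conj}, the terms in $\partial_yS$ cancel, and
\[
\Pc f_1=\Big(\frac{\dot\delta}\delta+\frac{3\dot\ell}{2\ell}-\frac{\ddot\ell y^2}{2\ell}-(A+2)\kappa^3\Big)f_1 .
\]
By \eqref{eq:three}, the bracket lies in $[-(A+2)\kappa^3,0]$. For $y\le\ell$ we have $f_1\ge0$, so $\Pc f_1\le0$. For $\ell\le y\le\ell+1$ we have $|f_1|\le5f_2$. In both cases $\Pc f_1\le f_2/20$. Next, $f_2=\frac12\delta e^{-(\beta+1/2)\ell}e^{\beta y}\sinh(y/2)$, so
\[
\Pc f_2=\Big(\frac{\dot\delta}\delta-(\beta+\tfrac12)\dot\ell-\frac18-\frac{\gamma^2}2\Big)f_2\le-\frac{f_2}{10}.
\]

\emph{Step 3: The nonlinear term.} Since $z\ge-1$, we have $\min(y,2+z)\le C(2+z)(1-e^{-y})$. By \eqref{eq:fminus} and $\beta\ge3/4$,
\[
(f^-)^2\le C\delta(2+z)^2e^{-(\beta-1/2)z}f_2\le C\delta f_2\le f_2/10 .
\]
Together with Step 2, this gives $\Pc f^-+\frac12(f^-)^2\le0$.

\emph{Step 4: Comparison.} At $y=0$, $f^-=0$. At $y=\ell+1\le L$,
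\[
f^-\le\delta e^\beta\Big(-e^{-C\kappa}\frac{\sin\kappa}\kappa+\frac{\sqrt e}4\Big)<0\le f .
\]
The difference $\Delta=f^--f$ satisfies $\Pc\Delta+\frac12(f^-+f)\Delta\le0$, with a bounded coefficient. The maximum principle gives $\Delta\le0$.
\end{proof}

\subsection{The time to reach bounded weight}

\begin{lemma}\label{lem:time}
There are constants $A$, $M_0$ and $C$ such that the following holds for each fixed $M\ge M_0$ and $L$ large. There are times $t^\pm$ with
\[
|t^\pm-t_F+\tau\log M|\le C\tau/M,
\]
and functions $F^\pm:[0,L)\to[0,1]$ with $F^\pm\le24e^M\hb$, such that
\[
\U_{t^+}F\le F^+,\qquad\U_{t^-}F\ge F^-,\qquad\w{F^+}\to24e^M,\qquad\w{F^-}\to\tfrac14M^{-A}e^M .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Starting the barriers in case (a).} In the variable $y$, both the drift and the reflection push particles towards the killing boundary. Hence $f(1,y)\le P_11\le e^{1/2}\sqrt{2/\pi}\,y\le2y$. By \eqref{eq:S}, Lemma~\ref{lem:up} applies with $t_0=1$ and $\ell(t_0)=2$. By \eqref{eq:fminus}, Lemma~\ref{lem:low} applies with $A=1$, $t_0=0$ and $\ell(t_0)=M_0$, because then $f^-\le C\delta\le1$ initially.

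\emph{Step 2: Starting the barriers in case (b).} Put $q=e^{L^\rho-L}$, so that $q/2\le F\le q$, and take $t_0=L^2$. By Lemma~\ref{lem:mean},
\[
f(t_0,y)\le Cq\,h(L-y)\le CqL^{-3}ye^{\beta y}.
\]
With $\ell(t_0)=L-L^\rho$, \eqref{eq:S} gives $f^+\ge qL^{-1}ye^{\beta y}$ for $y\le\ell-1$. So Lemma~\ref{lem:up} applies.

Now let $\ell'=L-L^\rho-2\log L$. For $t\le L^2$ and $y\le\ell'$, Lemma~\ref{lem:mean} gives $f\le Cqe^{\beta y}\le CL^{-2}$. On this region, $G=e^{-\beta y}f$ therefore satisfies $\partial_tG\ge\frac12\partial_{yy}G-CL^{-2}G$. The Dirichlet heat kernel of $[0,\ell']$ at time $L^2$ is at least $cL^{-1}\sin(\pi y/\ell')\sin(\pi y'/\ell')$. This follows from its sine series, the bound $|\sin j\xi|\le j\sin\xi$ on $[0,\pi]$, and $L/2\le\ell'\le L$. Integrating against $G(0,y')\ge qe^{-\beta y'}/2$, we obtain
\[
f(t_0,y)\ge cqL^{-2}e^{\beta y}\sin(\pi y/\ell')\ge cqL^{-4}ye^{\beta y}\qquad\text{for }y\le\ell'-1 .
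\]
Take $\ell(t_0)=\ell'-2$ and $A=7/\lim\rho$. By \eqref{eq:fminus} and $(1-\beta)L\to0$, we have $f^-(t_0,y)\le CqL^{2-A\rho}ye^{\beta y}$. Since $A\rho\to7$, Lemma~\ref{lem:low} applies.

\emph{Step 3: Travel times.} Let $t^+$ and $t^-$ be the times at which the upper and lower curves reach $\ell_*-M$. Define
\[
I(\ell)=\int_0^\ell\frac{2\beta\,dl}{\pi^2/l^2-\gamma^2}=\frac{\beta\ell_*^3}{\pi^2}\Big(\log\frac{\ell_*+\ell}{\ell_*-\ell}-\frac{2\ell}{\ell_*}\Big).
\]
As $\beta\ell_*^3/\pi^2=\tau(1+O(1/L))$, we have $I(\ell_*-M)=t_*-\tau\log M+o(\tau)$. For both curves, $I(\ell(t_0))=O(1)$ in case (a). In case (b), $\ell_*-\ell(t_0)\sim L^\rho$, so $I(\ell(t_0))=t_*-\rho\tau\log L+o(\tau)$. Since $t_0=o(\tau)$, in all cases
\[
t_0+I(\ell_*-M)-I(\ell(t_0))=t_F-\tau\log M+o(\tau).
\]
For the upper curve, the left side is $t^+$. The lower curve has the extra speed $(A+2)\kappa^3/\beta$. Since $\kappa^2-\gamma^2\ge\kappa^2(\ell_*-\ell)/\ell_*$, the time it saves is at most
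\[
\int_0^{\ell_*-M}\frac{4(A+2)\kappa^3}{(\kappa^2-\gamma^2)^2}\,d\ell\le C\int_0^{\ell_*-M}\frac{\tau\,d\ell}{(\ell_*-\ell)^2}\le\frac{C\tau}M .
\]

\emph{Step 4: The final profiles.} Let $\ell=\ell_*-M$. At time $t^+$, Lemma~\ref{lem:up} and \eqref{eq:S} give $f\le24e^{\beta(L-\ell)}\hb\le24e^M\hb$ for $y\le\ell-1$. The remaining points have $x\le M$, and there $24e^M\hb\ge1$ by \eqref{eq:phi}. So we can take $F^+=\min(1,24e^M\hb)$.

At time $t^-$, we have $f\ge f_1$ for $y\le\ell$. Here $\delta=M^{-A}$, $\Phi\to0$ uniformly, and $e^{\beta(L-\ell)}\to e^{M-1}>e^M/4$. So we can take
\[
F^-=\tfrac14M^{-A}e^M\,\hb\;\frac{\sin(\kappa y)/\kappa}{\sin(\gamma y)/\gamma}\,\mathbf 1_{y\le\ell}.
\]
The functions $F^\pm/\hb$ are bounded by $24e^M$. For each $\varepsilon>0$, they converge to $24e^M$ and $\frac14M^{-A}e^M$ respectively, uniformly for $y\in[\varepsilon L,(1-\varepsilon)L]$. The complement of this range has $\Pi$-measure at most $4\varepsilon$. This gives the limits of $\w{F^\pm}$.
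\end{proof}

\subsection{Proofs of Proposition~\ref{prop:front} and Theorem~\ref{th:K}}

\begin{proof}[Proof of Proposition~\ref{prop:front}]
Let $t=t_F+s\tau$ with $s\ge s_0$. Fix $M$ so large that $t-t^\pm\ge\tau$ for all such $s$ and all large $L$. By monotonicity,
\[
\U_{t-t^-}F^-\le\U_tF\le\U_{t-t^+}F^+ .
\]
Proposition~\ref{prop:avg} applies to $F^\pm$, with $B$ depending on $M$. By \eqref{eq:flow}, the two bounds equal $(1+o(1))\hb\,u_{\Lambda(s^\pm)}$, uniformly in $s$ and $x$, where
\[
s^\pm=\frac{t-t^\pm}\tau+\Theta(\w{F^\pm}).
\]
For large $L$, $\log\w{F^\pm}=M+O(\log M)$. So \eqref{eq:Theta} gives $\Theta(\w{F^\pm})=-\log M+O(M^{-1}\log M)$. By Lemma~\ref{lem:time}, the terms $\log M$ cancel, and
\[
|s^\pm-s|\le CM^{-1}\log M
\]
with $C$ independent of $M$ and $s$. On $[s_0-1,\infty)$ we have $|(\log\Lambda)'|=\psi(\Lambda)/\Lambda\le16\Lambda(s_0-1)$. By Proposition~\ref{prop:psi}(i), it follows that $u_{\Lambda(s^\pm)}/u_{\Lambda(s)}=1+O(M^{-1}\log M)$ uniformly. Let $L\to\infty$ and then $M\to\infty$.
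\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:K}]
Since $\U_t1(x)=\P_x(Z(t)>0)$, \eqref{eq:K} is Proposition~\ref{prop:front}(a). For fixed $x$, its right side tends to $w_{\Lambda(s)}(x)$. By Proposition~\ref{prop:psi}(i), this function of $s$ decreases continuously from $1$ to $0$, which proves (i).

For (ii), note that $2h(x)/(\Sigma^2t)\sim\hb(x)\tau/(16t)$ by \eqref{eq:Sigma}. If $\alpha>1$, then \eqref{eq:K} and \eqref{eq:Theta} give $\P_x(Z(t)>0)\sim\hb(x)\tau/(16(t-t_*))$, and the ratio tends to $1-1/\alpha$. If $\alpha\le1$, put $s=(t-t_*)_+/\tau$. Monotonicity in time and \eqref{eq:K} give $\P_x(Z(t)>0)\ge c\hb(x)/(1+s)$. The ratio is then at most $C(\tau+(t-t_*)_+)/t$, which tends to $0$.
\end{proof}

\appendix
\section{Appendix: The branching mechanism}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:psi}]
\emph{Construction.} For $b\in(0,1)$, let $w$ solve \eqref{eq:w} with $w(0)=b$. Put $W=e^xw$ and $u=W/(1+x)$. Then
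\begin{equation}\label{eq:ode}
W''=e^{-x}W^2,\quad W(0)=W'(0)=b,\qquad\big((1+x)^2u'\big)'=(1+x)^3e^{-x}u^2,\quad u'(0)=0 .
\end{equation}
So $u$ increases and $w$ stays positive. Also $w'(x)=-\int_0^xe^{-2(x-r)}w(1-w)\,dr$, so $w$ decreases and exists for all $x$. If $w_\infty$ is its limit, then $w'\to-w_\infty(1-w_\infty)/2$, which forces $w_\infty=0$. The linearisation of \eqref{eq:w} at $0$ has the double eigenvalue $-1$, and hence $w=O(e^{-3x/4})$.

It follows that $W'$ increases to the finite limit $\lambda(b)=b+\int_0^\infty e^xw^2dx$, and that $u$ increases to the same limit. Likewise, $(1+x)^2u'$ increases to $\psi=\int_0^\infty(1+x)e^xw^2dx<\infty$.

If $b<b'$, the last equation in \eqref{eq:ode} shows that the difference of the corresponding functions $u$ is positive and increasing. It therefore lies between $b'-b$ and $\lambda(b')-\lambda(b)$. This monotonicity in $b$ allows dominated convergence, so $\lambda$ and $\psi$ are continuous in $b$, and $\lambda(b)\to0$ as $b\to0$. As $b\to1$, $w\to1$ locally uniformly, so $\lambda(b)\to\infty$. Thus $b\mapsto\lambda(b)$ is a homeomorphism from $(0,1)$ onto $(0,\infty)$. This proves existence and uniqueness of $w_\lambda$.

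\emph{Part (i).} Since $u_\lambda\le\lambda$, we have $\psi(\lambda)\le16\lambda^2$. From $0\le(1+x)^2u_\lambda'\le\psi(\lambda)$ we get
\begin{equation}\label{eq:gap}
0\le\lambda-u_\lambda(x)\le\psi(\lambda)/(1+x).
\end{equation}
In particular, $u_\lambda/\lambda\to1$ uniformly as $\lambda\to0$. The continuous positive function $\lambda\mapsto u_\lambda(0)/\lambda$ is thus bounded below on $(0,B]$, which gives $c_B$. The other claims were obtained in the construction.

\emph{Part (ii).} The uniform convergence of $u_\lambda/\lambda$ gives $\psi(\lambda)\sim16\lambda^2$. Let $\lambda\ge1$ and $x_0=\log\lambda$. Since $w_\lambda\le1$, we have $W(x_0)\le\lambda$. By \eqref{eq:gap}, $W(x_0)\ge\lambda(1+x_0)-\psi(\lambda)$. Hence $\psi(\lambda)\ge\lambda\log\lambda$.

Since $W'\le\lambda$, we also have $W(x_0+r)\le\lambda(1+r)$, and so $W''(x_0+r)\le\lambda(1+r)^2e^{-r}$ for $r\ge0$. Using $\int_0^\infty W''\le\lambda$, we conclude that
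\[
\psi(\lambda)=\int_0^\infty(1+x)W''dx\le(1+x_0)\lambda+\lambda\int_0^\infty r(1+r)^2e^{-r}dr=\lambda(\log\lambda+12).
\]

\emph{Part (iii).} The proof of Corollary~\ref{cor:adm} uses only parts (i) and (ii). Apply it in regime (I), with $\lfloor z_0/\hb(L/2)\rfloor$ initial particles at $L/2$. It shows that $\lambda\mapsto e^{-z_0v_s(\lambda)}$ is a limit of Laplace transforms of probability measures. As $v_s(\lambda)\le\lambda$, it is itself such a transform, for every $z_0>0$ and $s>0$. Since $v_{s+s'}=v_s\circ v_{s'}$ and $v_s$ is continuous in $s$, these measures are the transition kernels of a stochastically continuous, conservative CSBP.

By Silverstein's theorem \cite{Silverstein}, the mechanism $-\partial_sv_s|_{s=0}=\psi$ of such a process has the form
\[
\psi(\lambda)=a_1\lambda+a_2\lambda^2+\int\big(e^{-\lambda r}-1+\lambda r\mathbf 1_{r\le1}\big)\varpi(dr),\qquad a_2\ge0,\quad\int(1\wedge r^2)\varpi(dr)<\infty .
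\]
Because $\psi(\lambda)=o(\lambda^2)$ at infinity, $a_2=0$. Because $\psi'(0+)=0$, we have $a_1=\int_{r>1}r\,\varpi(dr)$, which gives the stated form. Finally, $\int r^2\varpi(dr)=\lim_{\lambda\to0}2\psi(\lambda)/\lambda^2=32$ by monotone convergence.
\end{proof}

\end{document}
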